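\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem*{theomain}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\MM{\mathcal{M}}
\def\FF{\mathcal{F}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\ord}{ord}

\title[Mean dimension of induced systems]{A short proof of the Burguet--Shi theorem on the mean dimension of induced systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the map induced on probability measures by a system of positive topological entropy has infinite mean dimension. It consists of a counting induction, an explicit cube of measures and the classical covering lemma of Lebesgue.
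\end{abstract}

\maketitle

\section{Introduction}

Consider a continuous self-map $T$ of a nonempty compact metrizable space $X$. The Borel probability measures on $X$ form a compact metrizable space $\MM(X)$ for the weak-$*$ topology, on which $T$ acts continuously by $T_*\mu=\mu\circ T^{-1}$. One calls $(\MM(X),T_*)$ the \emph{induced system}.

The entropy of $T_*$ takes only two values. It is infinite if $h_{top}(T)>0$, by W.~Bauer and K.~Sigmund \cite{BS75}, and it vanishes if $h_{top}(T)=0$, by E.~Glasner and B.~Weiss \cite{GW}. Systems of infinite entropy can be told apart by their mean dimension, an invariant due to M.~Gromov \cite{G} which is zero whenever the entropy is finite \cite{LW}. D.~Burguet and R.~Shi computed it for all induced systems.

\begin{theomain}[\cite{BuS}]
If $h_{top}(T)>0$ then $\mdim(T_*)=\infty$, and if $h_{top}(T)=0$ then $\mdim(T_*)=0$. In other words,
$$h_{top}(T)>0\Leftrightarrow \mdim(T_*)>0\Leftrightarrow \mdim(T_*)=\infty.$$
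\end{theomain}

Their proof of the first assertion starts from a theorem of D.~Kerr and H.~Li \cite{KL}, which supplies an independence set of positive density. They cut this set into blocks and use product measures to place a product of simplices in $\MM(X)$. They then estimate the Wasserstein distances to its faces, show that fine covers are ``separating'', and prove a generalization of Lebesgue's lemma for such covers. R.~Shi and G.~Zhang \cite{SZ} followed the same route for amenable groups.

We keep from \cite{BuS} the idea of taking product measures over blocks of independent times, and we simplify the rest in two ways.
\begin{itemize}
\item We use an \emph{ordinary cube} of measures, whose coordinates are the correlations $\int\prod_{j\in S}f\circ T^j\,d\mu$ of a single function $f$. Lebesgue's original lemma applies to it directly. No Wasserstein estimate, no geometry of faces and no generalized covering lemma is needed.
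\item We need only \emph{finite} independence sets, and we obtain them by a short induction instead of quoting \cite{KL}. The induction is a form of the halving argument of N.~Alon, S.~Hanneke, R.~Holzman and S.~Moran \cite[Theorem 12]{AHHM} from learning theory. That argument was extended and applied in dynamics by G.~Gao, J.~Ma, M.~Rong and T.~Tran \cite{GMRT}.
\end{itemize}

The second assertion is deduced in \cite{BuS} from \cite{GW} and \cite{LW}. We prove it directly, so that the whole theorem rests only on the textbook facts listed in Section \ref{sec:back}. The map $T$ is nowhere assumed to be injective or surjective.

\subsection*{Organization of the paper}
Section \ref{sec:back} fixes the notation. Section \ref{sec:tools} contains two lemmas, on covers by two sets and on independence. The cube is constructed in Section \ref{sec:main}, which completes the case of positive entropy. Section \ref{sec:zero} treats zero entropy, and a reader content to quote \cite{GW} and \cite{LW} may skip it.

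\section{Background}\label{sec:back}

Let $Y$ be a compact metrizable space. All covers are finite and open. We write $[n]=\{0,\dots,n-1\}$, and $C(Y)$ is the space of real continuous functions on $Y$. Proofs of the facts on dimension and mean dimension recalled here can be found in \cite{Coo}.

\subsection{Dimension}
The order $\ord(\alpha)$ of a cover $\alpha$ is the largest number of its members with a common point, minus one. Taking preimages under a continuous map does not increase the order. We let $D(\alpha)$ be the least order of a cover refining $\alpha$. A compact polyhedron of dimension at most $k$ satisfies $D(\alpha)\le k$ for all its covers $\alpha$. In the other direction we have the following.

\begin{lem}[Lebesgue \cite{Leb}]\label{lebesgue}
If no member of a cover of $[-1,1]^k$ meets two opposite faces, then the order of the cover is at least $k$.
\end{lem}

\subsection{Entropy and mean dimension}
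Let $R:Y\to Y$ be continuous. For a cover $\alpha$, let $N(\alpha)$ be the least cardinality of a subcover. Let $\alpha^n=\bigvee_{j\in[n]}R^{-j}\alpha$, where $\vee$ is the join of covers and $\alpha^0=\{Y\}$. Put
$$h(R,\alpha)=\lim_n\frac{\log N(\alpha^n)}{n}=\inf_{n\ge1}\frac{\log N(\alpha^n)}{n},\qquad \mdim(R,\alpha)=\lim_n\frac{D(\alpha^n)}{n}.$$
As functions of $\alpha$, both quantities are nondecreasing under refinement and subadditive under joins. Their suprema over $\alpha$ are the topological entropy $h_{top}(R)$ and the mean dimension $\mdim(R)$.

\section{Tools for the proof}\label{sec:tools}

\subsection{Covers by two sets}
To $\varphi\in C(Y)$ we attach the cover
$$\alpha(\varphi)=\big\{\{\varphi<1\},\ \{\varphi>-1\}\big\}.$$
It is unchanged if $\varphi$ is truncated to $[-1,1]$, and $R^{-1}\alpha(\varphi)=\alpha(\varphi\circ R)$. The reduction to covers by two sets is standard; see \cite{Bl}.

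\begin{lem}\label{two}
Let $\FF$ be a linear subspace of $C(Y)$ which contains the constants and separates points. Then every cover of $Y$ is refined by a finite join of covers $\alpha(\varphi)$ with $\varphi\in\FF$.
\end{lem}

\begin{proof}
Fix a compatible metric $\rho$ and $\delta>0$. The compact set $\{(y,y'):\rho(y,y')\ge\delta\}$ is covered by the open sets $\{\varphi>1\}\times\{\varphi<-1\}$, $\varphi\in\FF$, hence by finitely many of them. The join of the corresponding covers $\alpha(\varphi)$ consists of sets of diameter at most $\delta$. For small $\delta$ it refines the given cover.
\end{proof}

For $f\in C(X)$ we define $\widehat f\in C(\MM(X))$ by $\widehat f(\mu)=\int f\,d\mu$. Then $\widehat f\circ T_*=\widehat{f\circ T}$. Lemma \ref{two} applies to $C(X)$, and also to the space of all functions $\widehat f$ on $\MM(X)$.

\subsection{Independence}
Given $f:X\to[-1,1]$ and $Z\subset X$, we call a finite set $J$ of nonnegative integers \emph{independent on $Z$} if for every $\omega\in\{-1,1\}^J$ there is $x\in Z$ with
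$$f(T^jx)=\omega_j\quad\text{for all }j\in J.$$
In particular, $J=\emptyset$ is independent on $Z$ exactly when $Z\neq\emptyset$.

The statement of the next lemma is known from \cite{GW,KL}. The proof adapts \cite{AHHM}, and inequality \eqref{pajor} is the one behind Pajor's form of the Sauer--Shelah lemma \cite{Pa}.

\begin{lem}\label{indep}
If $h_{top}(T)>0$, there are a continuous $f:X\to[-1,1]$ and $c>0$ such that, for every $n\ge 1$, some $J\subset[n]$ with $\sharp J\ge cn$ is independent on $X$.
\end{lem}

\begin{proof}
By Lemma \ref{two} and subadditivity, there is a continuous $f:X\to[-1,1]$ such that $h:=h(T,\alpha(f))>0$. Choose an integer $p\ge1$ with $(p+1)2^{-p}\le h/2$. For $Z\subset X$, let $N_n(Z)$ be the least number of members of $\alpha(f)^n$ needed to cover $Z$, and let $s_n(Z)$ be the number of subsets of $[n]$ which are independent on $Z$. We show by induction on $n$ that
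\begin{equation}\label{halving}
\forall Z\subset X,\qquad N_n(Z)\le(1+2^{-p})^n\,s_n(Z)^p.
\end{equation}
For $n=0$ both sides are $1$, or both are $0$ if $Z$ is empty. To pass from $n$ to $n+1$, put $Z_\pm=Z\cap\{f\circ T^n=\pm1\}$. If $J\subset[n]$ is independent on one of $Z_+,Z_-$, then it is independent on $Z$. If it is independent on both, then $J\cup\{n\}$ is also independent on $Z$. Hence
\begin{equation}\label{pajor}
s_n(Z_+)+s_n(Z_-)\le s_{n+1}(Z),
\end{equation}
and by symmetry we may assume $s_n(Z_+)\le s_{n+1}(Z)/2$. Clearly $s_n(Z\setminus Z_+)\le s_{n+1}(Z)$. Since $Z\setminus Z_+\subset\{f\circ T^n<1\}$ and $Z_+\subset\{f\circ T^n>-1\}$, we get
$$N_{n+1}(Z)\le N_n(Z\setminus Z_+)+N_n(Z_+)\le(1+2^{-p})^n\big(s_{n+1}(Z)^p+2^{-p}s_{n+1}(Z)^p\big),$$
which proves \eqref{halving}.

Now let $d$ be the largest cardinality of a subset of $[n]$ independent on $X$. Then $2^{-pd}s_n(X)\le\sum_{J\subset[n]}2^{-p\sharp J}=(1+2^{-p})^n$. Together with \eqref{halving}, this gives
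$$e^{hn}\le N_n(X)\le(1+2^{-p})^{(p+1)n}\,2^{p^2d}\le e^{hn/2+p^2d}.$$
Thus $d\ge cn$ with $c=h/(2p^2)$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

Suppose that $h_{top}(T)>0$, and take $f$ and $c$ from Lemma \ref{indep}. Fix $m\ge1$. For a nonempty finite set $S$ of nonnegative integers, put
$$g_S=2^m\prod_{j\in S}f\circ T^j\in C(X),$$
and consider the following cover of $\MM(X)$:
$$\beta_m=\bigvee_{\emptyset\ne S\subset[m]}\alpha(\widehat{g_S}).$$

\begin{prop}\label{cube}
For all $n\ge1$ we have $D(\beta_m^{\,mn})\ge n(2^{cm}-1)$.
\end{prop}

The theorem follows at once from this estimate.

\begin{proof}[Proof of the Main Theorem]
If $h_{top}(T)>0$, we divide by $mn$ and let $n\to\infty$ to obtain
$$\mdim(T_*)\ge\mdim(T_*,\beta_m)\ge\frac{2^{cm}-1}{m}\xrightarrow{m\to\infty}\infty.$$
The case $h_{top}(T)=0$ is Proposition \ref{zero} below.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cube}]
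Let $J\subset[mn]$ be independent on $X$, with $\sharp J\ge cmn$. Cut it into the blocks $J_k=J\cap[km,(k+1)m)$, $k\in[n]$, and let $\cS$ be the family of nonempty sets contained in a single block. By convexity of $u\mapsto 2^u$,
\begin{equation}\label{count}
\sharp\cS=\sum_{k\in[n]}\big(2^{\sharp J_k}-1\big)\ge n(2^{cm}-1).
\end{equation}

For each $\omega\in\{-1,1\}^J$, pick $x_\omega\in X$ with $f(T^jx_\omega)=\omega_j$ for all $j\in J$. Writing $\omega_S=\prod_{j\in S}\omega_j$, we have $g_S(x_\omega)=2^m\omega_S$ for $S\in\cS$. For $t\in[-1,1]^{\cS}$ define the Riesz-type product
$$\mu_t=2^{-\sharp J}\sum_{\omega\in\{-1,1\}^J}\ \prod_{k\in[n]}\Big(1+2^{-m}\sum_{\emptyset\neq S\subset J_k}t_S\,\omega_S\Big)\,\delta_{x_\omega}.$$
Each factor of the product is positive, because a block has fewer than $2^m$ nonempty subsets. When $\omega$ is uniformly distributed, the functions $\omega\mapsto\omega_S$, $S\subset J$, are orthonormal, and the factors are independent random variables of mean $1$. Hence $t\mapsto\mu_t$ is a continuous map from $[-1,1]^{\cS}$ to $\MM(X)$, and
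\begin{equation}\label{coord}
\forall S\in\cS,\qquad\widehat{g_S}(\mu_t)=t_S.
\end{equation}

If $\emptyset\ne S\subset J_k$, then $S'=S-km$ is a subset of $[m]$ and $\widehat{g_S}=\widehat{g_{S'}}\circ T_*^{km}$. So $\beta_m^{\,mn}$ refines $\alpha(\widehat{g_S})$ for every $S\in\cS$. Let $\gamma$ be any cover refining $\beta_m^{\,mn}$, and pull it back to the cube by $t\mapsto\mu_t$. By \eqref{coord}, for every $S\in\cS$, each member of the resulting cover lies in $\{t_S<1\}$ or in $\{t_S>-1\}$. No member therefore meets two opposite faces, and Lemma \ref{lebesgue} gives $\ord(\gamma)\ge\sharp\cS$. We conclude by \eqref{count}.
\end{proof}

\section{Systems of zero entropy}\label{sec:zero}

The method of this section is not new. It combines Maurey's sampling argument \cite{Pi} with the idea, from \cite[Theorem 4.2]{LW}, of mapping into a skeleton of a cube. T.~Barak \cite{Ba} uses this combination to bound the mean dimension of a cover by its entropy, and sampling is applied to the Glasner--Weiss theorem in \cite{XCZ}.

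\begin{prop}\label{zero}
If $h_{top}(T)=0$, then $\mdim(T_*)=0$.
\end{prop}

\begin{proof}
By Lemma \ref{two} and subadditivity, it suffices to show that $\mdim(T_*,\alpha(\widehat f))=0$ for each $f\in C(X)$. Write $y_j(\mu)=\int f\circ T^j\,d\mu$. Fix $\epsilon>0$ and a positive integer $q$ with $q^\epsilon>4$. Put $\eta=1/(6q)$ and fix an integer $k>\|f\|_\infty^2/(\epsilon\eta^2)$.

Apply the zero entropy assumption to a cover by sets on which $f$ varies by less than $\eta$. For large $n$ we obtain $E\subset X$ with $(\sharp E)^k\le2^n$ such that every $x\in X$ has some $x'\in E$ with $|f(T^jx)-f(T^jx')|<\eta$ for all $j\in[n]$. Let $V\subset\R^n$ be the set of vectors $\big(\frac1k\sum_{i=1}^k f(T^je_i)\big)_{j\in[n]}$ with $e_1,\dots,e_k\in E$, so that $\sharp V\le2^n$.

Given $\mu\in\MM(X)$, draw $x_1,\dots,x_k$ independently with law $\mu$. By Chebyshev's inequality, for each $j$ the average $\frac1k\sum_if(T^jx_i)$ differs from $y_j(\mu)$ by $\eta$ or more with probability at most $\epsilon$. For some sample this happens for at most $\epsilon n$ indices $j\in[n]$. Replacing each $x_i$ by $x_i'$, we find $v\in V$ with
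\begin{equation}\label{sample}
|y_j(\mu)-v_j|<2\eta\quad\text{for all but at most $\epsilon n$ indices }j\in[n].
\end{equation}

Next draw $\xi$ uniformly from $\{0,\frac1q,\dots,\frac{q-1}q\}^n$. For given $v$ and $j$, at most one value of $\xi_j$ satisfies $|v_j-\xi_j|<3\eta$. So the probability that some $v\in V$ satisfies this inequality for at least $\epsilon n$ indices is at most $\sharp V\cdot2^nq^{-\epsilon n}<1$. Fix $\xi$ outside this event. By \eqref{sample}, every $\mu$ has at most $2\epsilon n$ indices $j\in[n]$ with $|y_j(\mu)-\xi_j|<\eta$.

Let $\psi_j$ be the truncation of $(y_j-\xi_j)/\eta$ to $[-1,1]$. Then $\psi=(\psi_j)_{j\in[n]}$ maps $\MM(X)$ continuously into the union $P$ of the faces of $[-1,1]^n$ of dimension at most $2\epsilon n$. If $z_j$ denote the coordinates on $P$, the cover $\bigvee_j\alpha(z_j)$ of $P$ has a refinement of order at most $2\epsilon n$. Its preimage under $\psi$ refines $\bigvee_j\alpha(y_j)=\alpha(\widehat f)^n$, because $\psi_j<1$ implies $y_j<1$ and $\psi_j>-1$ implies $y_j>-1$. Hence $\mdim(T_*,\alpha(\widehat f))\le2\epsilon$, and $\epsilon$ was arbitrary.
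\end{proof}

\end{document}
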